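\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Fb}{\bar F}
\newcommand{\lt}{\tilde l}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Trim, Then Censor---Exact Minimax Tests\\ under Strong Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary hypothesis testing is studied for the case that an adversary inspects $n$ independent observations and replaces any $k$ of them. The minimax test is determined exactly, for all $n$ and $k$. First, it is shown for every pair of distributions that an optimal test discards the $k$ largest and the $k$ smallest likelihood ratios and thresholds an isotonic regression of the remaining ones. This result extends to clean data that are themselves subject to density band uncertainty. Second, the test is found in closed form for a class of distributions that contains all pairs whose log-likelihood ratio has a log-concave density. It is based on the likelihood ratio of a doubly censored sample, in which each order statistic has its own censoring levels. Finally, an exactly minimax estimator of a Gaussian mean is derived, and the results are applied to spectrum sensing with compromised sensors.
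\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{robust} test is \emph{minimax} if no other test has a smaller worst-case error over a given class of deviations from the nominal model. There are few classes for which such a test can be written down at every sample size. Huber solved the $\varepsilon$-contamination and total variation models by clipping the likelihood ratio \cite{Huber1965}, and Huber and Strassen traced the existence of these solutions to 2-alternating capacities \cite{HS1973}. Kassam solved the density band model \cite{Kassam1981}, and Fau\ss{} and Zoubir reduced his solution to two equations with two constants \cite{FZ2016}. See \cite{FZP2021} for a survey.

The explicit solutions all assume that the contaminated observations remain independent. This assumption fails when the corruption depends on the sample, for example when an attacker in a sensor network reads all measurements and overwrites the most informative ones. The model in which any $k$ out of $n$ observations can be replaced after inspection is known as \emph{strong contamination}. It is a standard model of modern robust statistics \cite{DK2023}, and it appears as the integrity attack in signal processing \cite{MHS2014} and as the $\ell_0$ attack in classification \cite{DHP2021}.

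To our knowledge, this model has had no counterpart of Huber's theorem. Mo, Hespanha, and Sinopoli \cite{MHS2014} showed that the data are useless for $n\le 2k$ and gave a construction of the optimal detector for $n=2k+1$. For larger $n$, they described it in terms of two sets that remain to be optimized, and they proposed a heuristic that is asymptotically optimal for $k\ll n$. The minimax risk can be expressed as the value of a transport problem \cite{BCM2019,PJ2021}, and the Huber--Strassen theory applies to the sample as a whole \cite{PJ2021b}. Both approaches leave an optimization over couplings or subsets of the $n$-fold sample space. Other results concern error exponents \cite{BT2013,RYM2018,MSP2025}, limits in high dimensions \cite{DHP2021}, or the sample complexity up to constant factors and a rescaling of $k/n$ \cite{VPJ2026}.

This paper solves the problem exactly, in three steps. First, for arbitrary distributions, we prove that a minimax test is obtained by thresholding one nondecreasing function of the middle $n-2k$ likelihood ratios, and we identify this function. The result remains true if the clean data follow a band model. Second, under a monotonicity condition on hazard rates, we give the minimax test in closed form. The condition covers Gaussian shifts in any dimension, the usual energy detection models, and Huber's least favorable pairs for these models. Third, we obtain an exactly minimax location estimator, which is the analogue for strong contamination of Huber's robust confidence limits \cite{Huber1968}.

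Section~\ref{sec:fund} states the problem, and Section~\ref{sec:char} characterizes its solution in general. Regular pairs are introduced in Section~\ref{sec:reg}, and their minimax tests are derived in Section~\ref{sec:main}. Section~\ref{sec:comp} deals with computation, Section~\ref{sec:est} with estimation, and Section~\ref{sec:ex} with an example.

\emph{Notation}: Distributions are written in upper case and their densities in lower case. For a distribution function $F$ we put $\Fb=1-F$. Vectors are ordered coordinatewise, and $x\wedge x'$ is their coordinatewise minimum. The symbol $\ind$ denotes an indicator and $\Bin(n,\pi)$ a binomial random variable. All functions are Borel.

\section{Fundamentals of Detection under Strong Contamination}
\label{sec:fund}

Let $X_1,\ldots,X_n$ be independent with common distribution $P$ on a standard Borel space $\Omega$. The hypotheses are
\begin{equation*}
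 \mathcal H_0\colon P=P_0,\qquad \mathcal H_1\colon P=P_1 .
\end{equation*}
An \emph{attack} is a Markov kernel that maps $X\in\Omega^n$ to a vector $Y$ differing from $X$ in at most $k$ coordinates. A test $\delta\colon\Omega^n\to[0,1]$ gives the probability of deciding for $\mathcal H_1$ when $Y$ is observed. Its worst-case errors are
\begin{equation*}
 e_0(\delta)=\sup_{\text{attacks}}E_{P_0}[\delta(Y)],\qquad
 e_1(\delta)=\sup_{\text{attacks}}E_{P_1}[1-\delta(Y)] .
\end{equation*}
For a weight $\lambda>0$, a test is \emph{minimax} if it attains
\begin{equation*}
 R_\lambda=\inf_\delta\;\{e_0(\delta)+\lambda e_1(\delta)\}.
\end{equation*}
Such a test also has the smallest $e_1$ among all tests whose $e_0$ does not exceed its own. Throughout, $1\le k<n/2$ and
\begin{equation*}
 j=2k,\qquad m=n-j .
\end{equation*}

Let $z$ be a real-valued score on $\Omega$. Sort the $n$ observed scores, remove the $k$ smallest and the $k$ largest, and denote the rest by $x=(x_1\le\dots\le x_m)$. We call $\delta=\varphi(x)$ a \emph{trimmed test} if $\varphi$ is nondecreasing with values in $[0,1]$. Let
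\begin{align*}
 M_0&=\text{the distribution of the $m$ largest of $n$ clean scores under }\mathcal H_0,\\
 M_1&=\text{the distribution of the $m$ smallest of $n$ clean scores under }\mathcal H_1,
\end{align*}
both listed in increasing order. The following property of symmetric monotone rules is well known; compare \cite{MS2015}.

\begin{lemma}\label{lem:trim}
A trimmed test has $e_0=E_{M_0}[\varphi]$ and $e_1=E_{M_1}[1-\varphi]$.
\end{lemma}

Indeed, changing $k$ entries moves each order statistic by at most $k$ ranks of the clean sample. Hence $x$ lies between the vector of the $m$ smallest and the vector of the $m$ largest clean scores. The upper bound is attained by overwriting the $k$ observations of lowest score with copies of the one of highest score, and the lower bound by doing the reverse. We write
\begin{equation*}
 \rho_\lambda(\varphi)=E_{M_0}[\varphi]+\lambda E_{M_1}[1-\varphi]
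\end{equation*}
for the risk of a trimmed test.

\section{A Characterization of Minimax Tests}
\label{sec:char}

The pair $(M_0,M_1)$ is in general not least favorable. Its likelihood ratio need not be monotone, because a sample without large values suggests that large values were removed, which points to $\mathcal H_1$. A test that uses this evidence is vulnerable to other attacks. The first theorem states that restoring monotonicity is the only correction needed.

\begin{theorem}\label{th:general}
Let $P_0,P_1$ be arbitrary, $z=p_1/(p_0+p_1)$, and $M=M_0+M_1$. Let $T$ be the isotonic regression of $\mathrm dM_1/\mathrm dM$, i.e., the nondecreasing function closest to it in $L^2(M)$. For all $\lambda>0$ and $\kappa\in[0,1]$, the trimmed test
\begin{equation*}
 \varphi^*=\ind\{T>\tfrac1{1+\lambda}\}+\kappa\,\ind\{T=\tfrac1{1+\lambda}\}
\end{equation*}
is minimax among all tests, and
\begin{equation}\label{eq:value}
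 R_\lambda=\min_{\varphi\text{ nondecreasing}}\rho_\lambda(\varphi)=\int\min\{1-T,\lambda T\}\dint M .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:general}. As in the classical theory, a single statistic serves all weights, and \eqref{eq:value} has the form of the criterion in \cite[Theorem~3]{FZ2016}.

Strong contamination can now be combined with distributional uncertainty. Suppose that the clean observations are independent, with possibly different distributions from a set $\mathcal P_0$ under $\mathcal H_0$ and from a set $\mathcal P_1$ under $\mathcal H_1$. The errors $e_0,e_1$ are then maximized over these distributions as well. A pair $(Q_0,Q_1)\in\mathcal P_0\times\mathcal P_1$ is \emph{least favorable} if $z=q_1/(q_0+q_1)$ is stochastically largest over $\mathcal P_0$ at $Q_0$ and stochastically smallest over $\mathcal P_1$ at $Q_1$. Density bands admit such a pair \cite{Kassam1981,FZ2016}.

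\begin{corollary}\label{cor:band}
Let $(Q_0,Q_1)$ be least favorable. Every trimmed test with score $q_1/(q_0+q_1)$ that is minimax for $(Q_0,Q_1)$ is minimax for $(\mathcal P_0,\mathcal P_1)$.
\end{corollary}

To see this, note that $\varphi$ evaluated at the $m$ largest, or at the $m$ smallest, clean scores is a nondecreasing function of $n$ independent variables. Both errors are therefore largest at $(Q_0,Q_1)$, where no test has a smaller risk.

\section{Regular Pairs}
\label{sec:reg}

Let $p_0$ and $p_1$ be positive and continuous Lebesgue densities on an open interval $I$, with distribution functions $F_0,F_1$. Assume that $L=p_1/p_0$ is nondecreasing and not constant. Define the open interval $D=\{t\in I:\inf L<L(t)<\sup L\}$ and the functions
\begin{equation*}
 G(t)=\frac{\Fb_1(t)}{L(t)\Fb_0(t)},\qquad H(t)=\frac{L(t)F_0(t)}{F_1(t)} .
\end{equation*}
They are the ratios of the two hazard rates and of the two reversed hazard rates, respectively. Both are continuous and exceed one on $D$. Moreover, $G(t)=1$ for $t\ge\sup D$ and $H(t)=1$ for $t\le\inf D$.

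We call the pair \emph{regular} if, on $D$, the function $G$ is nonincreasing and $H$ is nondecreasing. In this case $L=\Fb_1/(\Fb_0G)$ is strictly increasing on $D$, since $\Fb_1/\Fb_0$ is.

\begin{lemma}\label{lem:reg}
\emph{(a)} Let $P_0,P_1$ be mutually absolutely continuous distributions on $\Omega$. If the log-likelihood ratio has a log-concave density under $P_0$, then its distributions under $P_0$ and $P_1$ form a regular pair.
\emph{(b)} Huber's least favorable pair for disjoint $\varepsilon$-contamination neighborhoods of a regular pair is regular.
\end{lemma}

In case (a), $L(t)=e^t$ and both densities are log-concave, hence so are $\Fb_0$ and $F_1$. The claim follows from
\begin{equation*}
 G(t)=1+\int_0^\infty e^v\frac{\Fb_0(t+v)}{\Fb_0(t)}\dint v,\qquad
 H(t)=1+\int_0^\infty e^v\frac{F_1(t-v)}{F_1(t)}\dint v .
\end{equation*}
In case (b), the outliers of $Q_0$ lie to the right of the interval on which $L$ is not clipped, and those of $Q_1$ lie to its left \cite{Huber1965}. On this interval, $G$ and $H$ are therefore multiplied by
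\begin{equation*}
 \frac{(1-\varepsilon_0)\Fb_0}{(1-\varepsilon_0)\Fb_0+\varepsilon_0}\qquad\text{and}\qquad
 \frac{(1-\varepsilon_1)F_1}{(1-\varepsilon_1)F_1+\varepsilon_1},
\end{equation*}
which are nonincreasing and nondecreasing, respectively.

By Theorem~\ref{th:general}, nothing is lost in replacing each observation by its log-likelihood ratio. Part (a) thus covers Gaussian distributions with a common covariance matrix in any dimension.

For a regular pair, each rank $i$ is assigned an upper and a lower \emph{censoring level},
\begin{equation}\label{eq:levels}
\begin{aligned}
 u_i&=\inf\Bigl\{t\in D: G(t)\le 1+\frac{j}{m-i+1}\Bigr\},&& 2\le i\le m,\\
 l_i&=\sup\Bigl\{t\in D: H(t)\le 1+\frac ji\Bigr\},&&1\le i\le m-1,
\end{aligned}
\end{equation}
where $\inf\emptyset=\sup D$ and $\sup\emptyset=\inf D$. We further set $u_1=l_0=\sup I$ and $u_{m+1}=l_m=\inf I$. Both sequences are nonincreasing in $i$. For $t\in I$ and $i$ as in \eqref{eq:levels}, regularity gives
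\begin{equation}\label{eq:signs}
\begin{aligned}
 &G(t)\le 1+\tfrac{j}{m-i+1}\ \text{ if } t\ge u_i,&\quad& G(t)>1+\tfrac{j}{m-i+1}\ \text{ if }\inf D<t<u_i,\\
 &H(t)\le 1+\tfrac ji\ \text{ if } t\le l_i,&& H(t)>1+\tfrac ji\ \text{ if } l_i<t<\sup D .
\end{aligned}
\end{equation}
By continuity, equality holds at $u_i$ if $\inf D<u_i<\sup I$, and at $l_i$ if $\inf I<l_i<\sup D$. In these cases the level lies in $D$.

A rank $i\in\{1,\ldots,m\}$ is a \emph{pivot} if $u_{i+1}\le l_{i-1}$. The ranks $1$ and $m$ are always pivots. Two consecutive pivots $a<b$ form a \emph{window} if $l_a<u_{a+1}$. This is automatic if $b>a+1$, because $a+1$ is then not a pivot. For the same reason, every window satisfies
\begin{equation}\label{eq:window}
 l_i<u_{i+1}\qquad\text{for } a\le i<b .
\end{equation}

\section{Minimax Tests for Regular Pairs}
\label{sec:main}

From now on the pair is regular and the score is the observation itself, so that $x$ lies in $S=\{x\in I^m:x_1\le\dots\le x_m\}$. Since $L$ is nondecreasing, Lemma~\ref{lem:trim} and Theorem~\ref{th:general} show that $R_\lambda$ is still the minimum of $\rho_\lambda$ over all trimmed tests.

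\subsection{An Explicit Characterization}

Fix a window $(a,b)$ and let $W=\{x\in S: x_a\le u_{a+1},\ x_b>l_{b-1}\}$. For $x\in W$, put
\begin{equation}\label{eq:sr}
\begin{aligned}
 s&=\#\{i:x_i\le l_i\},&\quad \alpha&=\min\{l_s,x_{s+1}\},\\
 r&=\#\{i:x_i>u_i\},& \beta&=\max\{u_{m-r+1},x_{m-r}\},
\end{aligned}
\end{equation}
and define the statistic
\begin{equation}\label{eq:Lambda}
 \Lambda(x)=B_s(\alpha)\,A_r(\beta)\prod_{i=s+1}^{m-r}L(x_i),
\end{equation}
where
\begin{equation*}
 A_r=\binom{j+r}{r}^{-1}\frac{\Fb_1^{\,j+r}}{\Fb_0^{\,r}},\qquad
 B_s=\binom{j+s}{s}\frac{F_1^{\,s}}{F_0^{\,j+s}} .
\end{equation*}

\begin{theorem}\label{th:main}
Let $(P_0,P_1)$ be regular. For all $1\le k<n/2$ and $\lambda>0$, one of the following trimmed tests is minimax among all tests:
\begin{enumerate}
\item for some window $(a,b)$, the \emph{window test}
\begin{equation}\label{eq:test}
 \varphi(x)=\begin{cases}
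 1,& x_a>u_{a+1},\\
 0,& x_b\le l_{b-1},\\
 \ind\{\Lambda(x)>1/\lambda\},&\text{otherwise};
 \end{cases}
\end{equation}
\item for some pivot $i$ and some $t\in[u_{i+1},l_{i-1}]$, the \emph{counting test} $\varphi(x)=\ind\{x_i>t\}$.
\end{enumerate}
\end{theorem}

The counting tests include the two constant tests. The minimax test is the candidate of smallest risk $\rho_\lambda$. Section~\ref{sec:comp} shows that at most one window needs to be considered when the risk is small.

The proof consists in censoring the sample at no cost and then showing that the likelihood ratio of the censored sample is monotone on each set $W$. Let $\lt_i=\min\{l_i,u_{i+1}\}$, which is nonincreasing in $i$. Given $x\in S$, call the rank $i$
\begin{equation*}
 \text{\emph{low} if } x_i\le\lt_i,\qquad \text{\emph{high} if } x_i>u_i,\qquad\text{\emph{free} otherwise.}
\end{equation*}
The low ranks form an initial segment and the high ranks a final segment of $\{1,\ldots,m\}$. Two vectors belong to the same \emph{cell} if they have the same low ranks, the same high ranks, and the same free coordinates.

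\begin{lemma}\label{lem:pool}
For every trimmed test $\varphi$ there is a trimmed test $\bar\varphi$ that is constant on cells and for which neither $e_0$ nor $e_1$ is larger.
\end{lemma}

\begin{lemma}\label{lem:mono}
For every window, $W$ is a union of cells, $\Lambda$ is constant on each of them, and $\Lambda$ is nondecreasing on $W$. Moreover, $M_1(U)=\int_U\Lambda\dint M_0$ for every Borel union of cells $U\subset W$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:pool} and \ref{app:mono}. We now derive Theorem~\ref{th:main} from them.

Apply Lemma~\ref{lem:pool} to a minimax trimmed test. Since $\rho_\lambda(\bar\varphi)=\int_0^1\rho_\lambda(\ind\{\bar\varphi>c\})\dint c$, the indicator of some set $U=\{\bar\varphi>c\}$ is minimax. This set is a union of cells. We compare it with the \emph{cuts}
\begin{equation*}
 K_{i,t}=\{x\in S:x_i>t\},\qquad u_{i+1}\le t\le\lt_{i-1} .
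\end{equation*}
The range of $t$ is nonempty exactly if $i$ is a pivot.

Let $x\notin K_{i,t}$ and $x'\in K_{i,t}$. Every rank $h<i$ is low in $x$, because $x_h\le t\le\lt_h$. Every rank $h>i$ is high in $x'$, because $x'_h>t\ge u_h$. Together with $x_i<x_i'$, this shows that $x\wedge x'$ lies in the cell of $x$. Therefore
\begin{equation*}
 \bar\varphi(x)=\bar\varphi(x\wedge x')\le\bar\varphi(x'),
\end{equation*}
so that every cut either contains $U$ or is contained in $U$.

The cuts form a chain from $\emptyset=K_{1,\sup I}$ to $S=K_{m,\inf I}$. For a fixed pivot, they grow as $t$ decreases, and their $M_0$-measure changes continuously. Between consecutive pivots $a<b$, the chain jumps from
\begin{equation*}
 K=K_{a,u_{a+1}}\qquad\text{to}\qquad K'=K_{b,\lt_{b-1}},
\end{equation*}
where $K\subset K'$ because $\lt_{b-1}\le u_b\le u_{a+1}$. If $M_0(U)$ equals the measure of a cut, then $U$ agrees with this cut up to an $M_0$-null set. Since $M_0$ and $M_1$ both have positive densities on $S$, the corresponding counting test is then minimax. Otherwise, $K\subset U\subset K'$ for one of the jumps, and two cases remain.

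\emph{Case 1: $(a,b)$ is not a window.} Then $b=a+1$ and $\lt_a=u_{a+1}$, so that $K'\setminus K=\{x_a\le u_{a+1}<x_{a+1}\}$ is a single cell. Hence $U$ equals $K$ or $K'$, which again gives a counting test.

\emph{Case 2: $(a,b)$ is a window.} By \eqref{eq:window}, $K'\setminus K=W$. Lemma~\ref{lem:mono} yields
\begin{equation*}
 \rho_\lambda(\ind_U)=\rho_\lambda(\ind_K)+\int_{U\cap W}(1-\lambda\Lambda)\dint M_0
 \ \ge\ \rho_\lambda(\ind_K)+\int_{W}\min\{0,1-\lambda\Lambda\}\dint M_0 .
\end{equation*}
The right-hand side is the value of $\rho_\lambda$ at the test \eqref{eq:test}. This test is nondecreasing, because $\ind_K$ and $\ind_{K'}$ are nondecreasing on $S$ and $\Lambda$ is nondecreasing on $W$. By Lemma~\ref{lem:trim}, it is minimax. \hfill$\square$

\subsection{Discussion}

The window test treats extreme observations in two stages. It drops $k$ of them on either side. It then censors $s$ further observations at the bottom and $r$ at the top, and uses only their numbers. Both numbers are chosen by the data.

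The levels \eqref{eq:levels} are closely related to Huber's constants. For total variation neighborhoods of radius $\varepsilon$, the upper clipping point solves the first of the equations
\begin{equation*}
 \Fb_0(t)\,(G(t)-1)=\varepsilon\Bigl(1+\frac1{L(t)}\Bigr),\qquad\qquad
 \frac rn\,(G(t)-1)=\frac{2k}{n}.
\end{equation*}
The censoring level of the $r$th largest retained observation, if it lies in $D$, solves the second. An observed tail frequency thus takes the place of the nominal tail probability.

The second stage cannot be omitted. Consider $\mathcal N(-\Delta,1)$ against $\mathcal N(\Delta,1)$ with $m\ge2$, and the trimmed-mean test $\ind\{\sum_i x_i>c\}$. Apply the resampling step of Appendix~\ref{app:pool} to $x_m$ alone. This leaves $e_0$ unchanged. It strictly decreases $e_1$, because $G(t)\to1$ makes the first inequality in \eqref{eq:dom} strict for large $t$, and $c-\sum_{i<m}x_i$ exceeds any bound with positive probability. Hence every trimmed-mean test is inadmissible.

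The closed form also solves problems with both kinds of contamination.

\begin{corollary}\label{cor:huber}
After modification on a null set, the minimax test in Theorem~\ref{th:main} can be chosen as a nondecreasing function of $L(x_1),\ldots,L(x_m)$. It is then minimax for all uncertainty sets that have the given regular pair as a least favorable pair.
\end{corollary}

The proof is in Appendix~\ref{app:mono}. By Lemma~\ref{lem:reg}(b), the corollary covers $\varepsilon$-contamination followed by an attack. Pairs whose likelihood ratio has an interior plateau are not regular, and many band models produce such plateaus \cite{FZ2016}. For these pairs, and for discrete data, Theorem~\ref{th:general} and Corollary~\ref{cor:band} give the minimax test, but we do not have a closed form.

Finally, Theorems~\ref{th:general} and \ref{th:main} also hold if the adversary \emph{deletes} $j$ of $n$ clean observations or \emph{inserts} $j$ arbitrary ones, where $1\le j<n$ may be odd and the test sees an unordered sample. Under deletion, $x$ is the whole sorted sample. Under insertion, it is what remains after removing $j$ values on either side. Lemma~\ref{lem:trim} holds in both cases. The only other property of the model that is used is that two clean samples agreeing outside $j$ positions can be made identical. This is achieved by deleting these positions, or by inserting the entries that the other sample has there.

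\section{Computation of the Minimax Test}
\label{sec:comp}

By Lemma~\ref{lem:trim}, the errors of $\ind\{x_i>t\}$ are the binomial tails
\begin{equation}\label{eq:binom}
 e_0=\Pr[\Bin(n,\Fb_0(t))>m-i],\qquad e_1=\Pr[\Bin(n,F_1(t))>i-1].
\end{equation}
The errors of a window test are expectations under $M_0$ and $M_1$, so that no search over attacks is needed to evaluate them. Most candidates in Theorem~\ref{th:main} can be excluded in advance. Let $t_0$ be the unique point with $L(t_0)=1$.

\begin{theorem}\label{th:select}
Let $R_\lambda\le\frac14\min\{1,\lambda\}$. A counting test in Theorem~\ref{th:main} can be minimax only if $i\in\{1,m\}$. A window test can be minimax only if
\begin{equation}\label{eq:central}
 l_{b-1}<t_0<u_{a+1},
\end{equation}
and at most one window satisfies this condition.
\end{theorem}

The proof is in Appendix~\ref{app:select}. The assumption can be verified by exhibiting any test of sufficiently small risk, for example via \eqref{eq:binom}. The design then proceeds as follows:
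\begin{enumerate}
\item Calculate the levels \eqref{eq:levels} by $2(m-1)$ searches for the root of a monotone function.
\item List the pivots and select the window satisfying \eqref{eq:central}, if there is one.
\item Compare the risk of its window test with that of the best thresholds on $x_1$ and on $x_m$.
\end{enumerate}
The last step is unnecessary for the symmetric location problems of Section~\ref{sec:est} and for the detector \eqref{eq:energy} below. Applying the test to data requires one sort and $O(n)$ further operations.

\section{Minimax Estimators Resulting from the Tests}
\label{sec:est}

Let the clean observations have density $f(\cdot-\theta)$, where $\theta\in\mathbb R$ is unknown and $f$ is positive, symmetric, and log-concave. Following \cite{Huber1968}, we fix an accuracy $\Delta>0$ and measure the risk of a possibly randomized estimator by
\begin{equation}\label{eq:estrisk}
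 \sup_{\theta,\ \text{attacks}}\ \max\bigl\{\Pr[\hat\theta>\theta+\Delta],\ \Pr[\hat\theta<\theta-\Delta]\bigr\}.
\end{equation}
Assume that $p_0=f(\cdot+\Delta)$ and $p_1=f(\cdot-\Delta)$ form a regular pair. This holds for Gaussian $f$ by Lemma~\ref{lem:reg}. It also holds for $f(t)=e^{-|t|}/2$, where $G(t)=H(-t)=2e^{\Delta-t}-1$ on $D=(-\Delta,\Delta)$.

\begin{theorem}\label{th:est}
Suppose that $R_1<1$ for this pair, and let $\varphi$ be the minimax test of Theorem~\ref{th:main} for $\lambda=1$. Define
\begin{equation*}
 \hat\theta_+(Y)=\sup\{\theta:\varphi(x_1-\theta,\ldots,x_m-\theta)=1\},\qquad
 \hat\theta_-(Y)=-\hat\theta_+(-Y).
\end{equation*}
The estimator that equals $\hat\theta_+$ or $\hat\theta_-$ with probability $1/2$ each minimizes \eqref{eq:estrisk} among all estimators, and its risk is $R_1/2$. If $m\ge2$ and this risk is at most $1/8$, then $\varphi$ is the window test with $l_{b-1}<0<u_{a+1}$.
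\end{theorem}

The proof is in Appendix~\ref{app:est}. The passage from a monotone test to an estimator is due to Huber \cite{Huber1968}. Since $\varphi$ is monotone, $\hat\theta_+$ can be found by bisection.

\section{Example}
\label{sec:ex}

Consider cooperative spectrum sensing, in which $n$ sensors report a measured energy and an attacker who knows all reports overwrites $k$ of them.

For a signal of constant power in complex Gaussian noise, as in the example of \cite{FZ2016}, the normalized energy is central or noncentral chi-square with two degrees of freedom. Then $P_0$ is exponential and $L(t)=e^{-\zeta/2}I_0(\sqrt{\zeta t})$, where $\zeta$ is the noncentrality parameter and $I_0$ the modified Bessel function. This pair is regular. The product formula for $I_0$ shows that $L$ is log-concave, so that $G(t)=E_{P_0}[L(t+X)/L(t)]$ is nonincreasing. Moreover, $L(t)=\sum_\nu c_\nu t^\nu$ with $c_\nu>0$, and
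\begin{equation*}
 \frac1{H(t)}=\sum_{\nu\ge0}\frac{c_\nu t^\nu}{L(t)}\;E_{P_0}\bigl[(X/t)^\nu\mid X\le t\bigr].
\end{equation*}
The conditional moments are nonincreasing in both $\nu$ and $t$, and the weights form a distribution that increases stochastically with $t$. Hence $H$ is nondecreasing.

For a complex Gaussian signal with signal-to-noise ratio $\gamma$, the energy is exponential with mean $1$ or $1+\gamma$. Lemma~\ref{lem:reg}(a) applies, and $G\equiv1+\gamma$. For $i\ge2$, the level $u_i$ is thus zero if $m-i+1\le2k/\gamma$ and infinite otherwise.

Let $\gamma=1$, i.e., $0$\,dB, and $b=n-4k\ge2$. Then $H(t)=(1+e^{t/2})/2$ and
\begin{equation*}
 l_i=2\log(1+4k/i),\qquad 1\le i<m .
\end{equation*}
The only window is $(1,b)$. With $s$ and $\alpha$ as in \eqref{eq:sr}, its test declares the channel occupied if and only if $x_b>l_{b-1}$ and
\begin{equation}\label{eq:energy}
 \frac{\binom{2k+s}{s}}{\binom{4k}{2k}}\;
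 \frac{(1-e^{-\alpha/2})^s}{(1-e^{-\alpha})^{2k+s}}\;
 \prod_{i=s+1}^{b}\frac{e^{x_i/2}}2\;>\;\frac1\lambda .
\end{equation}
The counting test with $i=1$ is constant. Those with $i=m$ have $t\le l_{m-1}\le2\log3$, so that $e_0\ge1-(8/9)^n>1/4$. By Theorems~\ref{th:main} and \ref{th:select}, the detector \eqref{eq:energy} is therefore exactly minimax whenever some test has risk at most $\frac14\min\{1,\lambda\}$. It ignores the $3k$ largest reports, although the attacker controls only $k$.

\appendices

\section{Proof of Theorem \ref{th:general}}
\label{app:general}

We first show that $R_\lambda\ge\inf_\varphi\rho_\lambda(\varphi)$, where $\varphi$ ranges over trimmed tests. The reverse inequality is Lemma~\ref{lem:trim}. The coupling bound used below is known \cite{BCM2019,PJ2021}, and the exchange argument is of the kind introduced in \cite{Topkis1978}.

\emph{Step 1: Finite alphabets.} Let $\Omega=\{1,\ldots,N\}$, with $p_0+p_1>0$ and $z$ nondecreasing. For a set $E$ of vectors, let $E^{[d]}$ be the set of vectors within Hamming distance $d$ of $E$. Define
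\begin{equation*}
 C(E)=P_0^n(E^{[j]})+\lambda P_1^n(\Omega^n\setminus E).
\end{equation*}
By the max-flow min-cut theorem, there is a measure $\Gamma$ of total mass $\min C$ on pairs of vectors at distance at most $j$, whose marginals are bounded by $P_0^n$ and $\lambda P_1^n$.

The function $C$ is submodular, because $(E\cup E')^{[j]}=E^{[j]}\cup E'^{[j]}$ and $(E\cap E')^{[j]}\subset E^{[j]}\cap E'^{[j]}$. Its minimizers are therefore closed under intersection. Let $E$ be the smallest one. It is invariant under permutations of the coordinates. We claim that it is also closed under increasing a coordinate.

Let $E_c=\{v:(c,v)\in E\}$ and $V=(\bigcup_cE_c)^{[j-1]}$. The section of $E^{[j]}$ at $c$ is $E_c^{[j]}\cup V$. The function $g(J)=P_0^{n-1}(J^{[j]}\cup V)$ is nondecreasing and submodular. Suppose that $c<c'$ and $E_c\not\subset E_{c'}$, and put
\begin{equation*}
 d_0=g(E_c)-g(E_c\cap E_{c'})\ge g(E_c\cup E_{c'})-g(E_{c'}),\qquad
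 d_1=\lambda P_1^{n-1}(E_c\setminus E_{c'}).
\end{equation*}
Replacing $E_c$ by $E_c\cap E_{c'}$ strictly increases $C$, since $E$ is the smallest minimizer. Replacing $E_{c'}$ by $E_c\cup E_{c'}$ does not decrease $C$. Neither operation enlarges $V$. Hence
\begin{equation*}
 p_1(c)\,d_1>p_0(c)\,d_0,\qquad p_1(c')\,d_1\le p_0(c')\,d_0 .
\end{equation*}
It follows that $d_1>0$ and $z(c)>d_0/(d_0+d_1)\ge z(c')$. This contradiction proves the claim.

Let $\varphi(x)=1$ if $x$ dominates the sorted vector of the $m$ smallest entries of some element of $E$, and $\varphi(x)=0$ otherwise. Then $\varphi$ is nondecreasing and $E_{M_1}[1-\varphi]\le P_1^n(\Omega^n\setminus E)$. Suppose that $\varphi$ equals one at the $m$ largest entries of $w\in\Omega^n$. Replacing the other $j$ entries of $w$ by $N$ gives a vector that, after sorting, dominates a sorted element of $E$. This vector lies in $E$, so that $w\in E^{[j]}$. Consequently,
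\begin{equation}\label{eq:flow}
 \rho_\lambda(\varphi)\le C(E)=|\Gamma| ,
\end{equation}
where $|\Gamma|$ denotes the total mass.

\emph{Step 2: General spaces.} Let $\nu=P_0+P_1$ and $\varepsilon>0$. Divide $[0,1]$ into finitely many intervals of length at most $\varepsilon$, and merge those whose preimage under $z$ is $\nu$-null with a neighbor. Label each point of $\Omega$ by the interval containing its score. Let $z'$ be the $\nu$-average of $z$ given the label, and put $\mathrm dP_1'=z'\dint\nu$ and $\mathrm dP_0'=(1-z')\dint\nu$. These distributions are within total variation distance $\varepsilon$ of $P_1$ and $P_0$, and they share the same conditional distribution given the label.

Apply Step 1 to the labels. Lift $\Gamma$ to $\Omega^n\times\Omega^n$ by drawing points from the conditional distributions, using the same point in both vectors wherever the labels agree. The marginals $\Gamma_0,\Gamma_1$ of the lifted measure are bounded by $(P_0')^n$ and $\lambda(P_1')^n$.

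For vectors $w,w'$ at distance at most $2k$, let $y(w,w')$ be obtained from $w$ by copying the first $k$ differing entries from $w'$, or all of them if there are fewer. It is within distance $k$ of both. Under $\mathcal H_0$, let the adversary who sees $w$ act with probability $(\mathrm d\Gamma_0/\mathrm d(P_0')^n)(w)$, in which case it draws $w'$ from $\Gamma(\cdot\mid w)$ and outputs $y(w,w')$. Under $\mathcal H_1$, it proceeds in the same way with $\Gamma_1/\lambda$. For the pair $(P_0',P_1')$, every test $\delta$ then has risk at least
\begin{equation*}
 \int\delta(y)\dint\Gamma+\int(1-\delta(y))\dint\Gamma=|\Gamma| .
\end{equation*}
Passing between the two pairs changes the risk of any test by at most $(1+\lambda)n\varepsilon$. The function $\varphi$ in \eqref{eq:flow} is nondecreasing in the scores, so that $R_\lambda\ge\inf_\varphi\rho_\lambda(\varphi)-2(1+\lambda)n\varepsilon$. Now let $\varepsilon\to0$.

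\emph{Step 3: Minimization.} This step is a standard property of isotonic regression \cite{RWD1988}. Let $\omega=\mathrm dM_1/\mathrm dM$, and let $T$ be its projection onto the $L^2(M)$-closure of the cone of bounded nondecreasing functions. Clipping to $[0,1]$ does not increase the distance to $\omega$, so that $T$ is an almost everywhere limit of nondecreasing functions with values in $[0,1]$. Their limit superior is a nondecreasing version of $T$.

The projection satisfies $\int(\omega-T)\varphi\dint M\le0$ for every trimmed test $\varphi$. If $\chi$ is Lipschitz, then $T\pm\varepsilon\chi(T)$ is nondecreasing for small $\varepsilon$, and hence $\int(\omega-T)\chi(T)\dint M=0$. This identity extends to all bounded Borel $\chi$. Thus
\begin{equation*}
 \rho_\lambda(\varphi)=\lambda+\int(1-(1+\lambda)\omega)\varphi\dint M
 \ \ge\ \lambda+\int\min\{0,1-(1+\lambda)T\}\dint M ,
\end{equation*}
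with equality for $\varphi^*$. Since $\int T\dint M=1$, this proves \eqref{eq:value}.

\section{Proof of Lemma \ref{lem:pool}}
\label{app:pool}

Direct calculation gives, for $r,s\ge1$,
\begin{align}
 (\log A_r)'&=\frac{p_1}{\Fb_1}\,(rG-j-r),& (\log B_s)'&=\frac{p_0}{F_0}\,(sH-j-s),\label{eq:deriv}\\
 LA_{r-1}&=\frac{j+r}{rG}\,A_r,& LB_{s-1}&=\frac{sH}{j+s}\,B_s .\label{eq:rec}
\end{align}
By \eqref{eq:signs} and \eqref{eq:deriv}, $A_{m-i+1}$ is nonincreasing to the right of $u_i$, and $B_i$ is nonincreasing to the left of $l_i$. That is,
\begin{equation}\label{eq:dom}
\begin{aligned}
 \Bigl(\frac{\Fb_1(t)}{\Fb_1(c)}\Bigr)^{j+m-i+1}&\le\Bigl(\frac{\Fb_0(t)}{\Fb_0(c)}\Bigr)^{m-i+1}&&\text{for } u_i\le c\le t,\\
 \Bigl(\frac{F_0(t)}{F_0(c)}\Bigr)^{j+i}&\le\Bigl(\frac{F_1(t)}{F_1(c)}\Bigr)^{i}&&\text{for } t\le c\le l_i .
\end{aligned}
\end{equation}

\emph{A monotone resampling.} Let $\xi_1,\ldots,\xi_m$ be independent and uniform on $(0,1)$. We map $x\in S$ to $v\in S$ in two passes. The first pass runs through $i=1,\ldots,m$. It keeps $x_i$ unless $i$ is high, in which case $x_i$ is replaced by the solution $v_i$ of
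\begin{equation}\label{eq:up}
 \Fb_0(v_i)=\Fb_0(\max\{u_i,v_{i-1}\})\;\xi_i^{1/(m-i+1)} .
\end{equation}
The second pass runs through $i=m,\ldots,1$ and replaces each low coordinate by the solution of
\begin{equation}\label{eq:down}
 F_1(v_i)=F_1(\min\{\lt_i,v_{i+1}\})\;\xi_i^{1/i}.
\end{equation}
Rank $1$ is never high and rank $m$ is never low, so that both passes are well defined. Each maps every cell into itself.

For fixed $\xi$, each pass is nondecreasing. For the first pass, let $x\le x'$ and use induction on $i$. If $i$ is high in neither vector, then $v_i=x_i\le x_i'=v_i'$. If it is high only in $x'$, then $v_i\le u_i<v_i'$. If it is high in both, then $v_i\le v_i'$ by \eqref{eq:up}. The second pass is treated in the same way, by downward induction.

The output depends on $x$ only through its cell. Indeed, a low coordinate $x_{i-1}\le\lt_{i-1}\le u_i$ does not affect the maximum in \eqref{eq:up}. Hence $\bar\varphi(x)=E_\xi[\varphi(v)]$ is nondecreasing and constant on cells.

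\emph{Comparison of the errors.} The densities of $M_0$ and $M_1$ on $S$ are
\begin{equation}\label{eq:dens}
 \frac{n!}{j!}\,F_0(x_1)^j\prod_{i=1}^mp_0(x_i)\qquad\text{and}\qquad
 \frac{n!}{j!}\,\Fb_1(x_m)^j\prod_{i=1}^mp_1(x_i).
\end{equation}
A cell with $s$ low and $r$ high ranks is described by its free coordinates and by the constraints
\begin{equation}\label{eq:cell}
 x_1\le\dots\le x_s\le\tilde\alpha,\qquad \beta\le x_{m-r+1}\le\dots\le x_m ,
\end{equation}
up to the inclusion of endpoints. Here $\tilde\alpha=\min\{\lt_s,x_{s+1}\}$ and $\beta=\max\{u_{m-r+1},x_{m-r}\}$ are constant on the cell, and $\tilde\alpha\le\beta$. By \eqref{eq:dens}, the low and the high coordinates are conditionally independent given the cell, under both measures. Their conditional distributions are as follows.

Under $M_0$, the high coordinates are $r$ sorted independent draws from $P_0$ conditioned to exceed $\beta$. By the Markov property of order statistics, they are generated by \eqref{eq:up}. The low coordinates are the $s$ largest of $j+s$ draws from $P_0$ conditioned to lie below $\tilde\alpha$. They are generated by \eqref{eq:down} with $F_0$ in place of $F_1$ and exponent $1/(j+i)$. By the second line of \eqref{eq:dom} and induction, this recursion gives values at least as large as \eqref{eq:down} for the same $\xi$. Hence $E_{M_0}[\varphi]\ge E_{M_0}[\bar\varphi]$.

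Under $M_1$, the low coordinates are $s$ sorted draws from $P_1$ conditioned to lie below $\tilde\alpha$, and are generated by \eqref{eq:down}. The high coordinates are the $r$ smallest of $j+r$ draws from $P_1$ conditioned to exceed $\beta$. They are generated by \eqref{eq:up} with $\Fb_1$ in place of $\Fb_0$ and exponent $1/(j+m-i+1)$. By the first line of \eqref{eq:dom}, these values are at most those given by \eqref{eq:up}. Hence $E_{M_1}[\varphi]\le E_{M_1}[\bar\varphi]$.

\section{Proofs of Lemma \ref{lem:mono} and Corollary \ref{cor:huber}}
\label{app:mono}

\emph{The likelihood ratio.} By \eqref{eq:window}, $\lt_i=l_i$ for $a\le i<b$. A cut $K_{i,t}$ is a union of cells because $\lt_i\le t\le u_i$. So is $W$, which is the difference of two cuts.

On $W$, the ranks $i<a$ are low, since $x_i\le u_{a+1}\le\lt_{a-1}$. The ranks $i>b$ are high, since $x_i>l_{b-1}\ge u_{b+1}$. Furthermore, $x_i\le u_i$ for $i\le a$, and $x_i>l_i$ for $i\ge b$. The numbers $s$ and $r$ in \eqref{eq:sr} therefore count the low and the high ranks. Also $\alpha=\tilde\alpha$: either $a\le s<b$, or $s=a-1$ and both equal $x_a$. Hence $\Lambda$ is constant on cells.

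Integrating \eqref{eq:dens} over the low and high coordinates in \eqref{eq:cell} gives
\begin{equation*}
 n!\,\frac{F_0(\alpha)^{j+s}}{(j+s)!}\,\frac{\Fb_0(\beta)^r}{r!}\prod_{i=s+1}^{m-r}p_0(x_i)
 \qquad\text{and}\qquad
 n!\,\frac{F_1(\alpha)^{s}}{s!}\,\frac{\Fb_1(\beta)^{j+r}}{(j+r)!}\prod_{i=s+1}^{m-r}p_1(x_i).
\end{equation*}
This includes $s=0$, where $\alpha=x_1$, and $r=0$, where $\beta=x_m$. The ratio of the second expression to the first is $\Lambda$, which proves the integral formula.

\emph{Monotonicity.} If $x\le x'$ lie in $W$, we can raise the coordinates of $x$ to those of $x'$ one at a time, starting with the last, without leaving $W$. It thus suffices to vary one coordinate $t=x_i$.

While $i$ is low or high, $\Lambda$ is constant. Such a coordinate appears in the formula for $\alpha$ or $\beta$ only if $s+r=m$, and then $\alpha=l_s$ and $\beta=u_{s+1}$ by \eqref{eq:window}.

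Let $i$ be free, so that $a\le i\le b$. If $t>u_{i+1}$, then $r=m-i$ and $\beta=t$. Otherwise, $\beta$ does not depend on $t$. If $t<l_{i-1}$, then $s=i-1$ and $\alpha=t$. Otherwise, $\alpha$ does not depend on $t$. The two inequalities cannot hold together. For $a<i<b$ this is because $i$ is not a pivot, and for $i=a$ and $i=b$ it follows from the definition of $W$. On the free range, $\Lambda$ is therefore continuous in $t$ and piecewise proportional to one of three functions:
\begin{itemize}
\item $L$, which is nondecreasing.
\item $LA_{m-i}$, where $t>u_{i+1}$. Here $i>a$ and $\inf D\le l_{i-1}\le t\le u_i\le\sup D$. By \eqref{eq:signs} and \eqref{eq:deriv}, $A_{m-i+1}$ is nondecreasing on this range. Since $G$ is nonincreasing, \eqref{eq:rec} shows that $LA_{m-i}$ is nondecreasing.
\item $LB_{i-1}$, where $t<l_{i-1}$. Here $i<b$ and $\inf D\le l_i<t\le u_{i+1}\le\sup D$. Both $B_i$ and $H$ are nondecreasing on this range, and by \eqref{eq:rec} so is $LB_{i-1}$.
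\end{itemize}

It remains to show that $\Lambda$ is continuous where the status of $i$ changes. If $t$ crosses $u_i$, then $a<i\le b$ and $\inf D\le l_{i-1}<u_i<\sup I$, so that $G(u_i)=1+j/(m-i+1)$. The factor $B_s(\alpha)$ is not affected. The factor $L(u_i)A_{m-i}(u_i)$ is replaced by $A_{m-i+1}(u_i)$, and the two are equal by \eqref{eq:rec}. If $t$ crosses $l_i$, then $a\le i<b$ and $\inf I<l_i<u_{i+1}\le\sup D$, so that $H(l_i)=1+j/i$. Now $A_r(\beta)$ is not affected, and $B_i(l_i)$ is replaced by the equal factor $L(l_i)B_{i-1}(l_i)$. This proves Lemma~\ref{lem:mono}.

\emph{Proof of Corollary~\ref{cor:huber}.} By \eqref{eq:window} and the remark after \eqref{eq:signs}, each of the levels $u_{a+1},\ldots,u_b,l_a,\ldots,l_{b-1}$ lies in $D$ or is an endpoint of $I$. The free coordinates of a point of $W$ lie in $D$. Since $L$ is strictly increasing on $D$, a window test is a nondecreasing function of $L(x_1),\ldots,L(x_m)$. Up to a null set, the same holds for a counting test with $\inf D\le t\le\sup D$.

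A counting test with $t>\sup D$ has $i=1$. To the right of $D$, the ratio of the densities of $x_1$ under $M_1$ and $M_0$ is proportional to $(\Fb_0/F_0)^j$, which decreases. The derivative of the risk in $t$ can thus change sign only from positive to negative, and one of the endpoints $\sup D$, $\sup I$ is at least as good as $t$. If $t<\inf D$, then $i=m$, the ratio is proportional to $(\Fb_1/F_0)^j$, and the same argument applies. The second claim now follows from Corollary~\ref{cor:band}.

\section{Proof of Theorem \ref{th:select}}
\label{app:select}

Under the assumption, a minimax test has $e_0,e_1\le1/4$ and is not constant. Greenberg and Mohri \cite{GM2014} proved that $\Pr[\Bin(n,\pi)\ge n\pi]>1/4$ for $\pi>1/n$. Since binomial tails increase with $\pi$, it follows for integers $1\le r<n$ that
\begin{equation}\label{eq:GM}
 \pi>r/n\quad\Longrightarrow\quad\Pr[\Bin(n,\pi)>r]>1/4 .
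\end{equation}

Consider a counting test with $1<i<m$ and $t\in I$. Put $r=m-i$ and $s=i-1$, so that $r+s+j=n-1$. By \eqref{eq:signs},
\begin{equation*}
 \frac{F_0(t)}{\Fb_0(t)}\cdot\frac{\Fb_1(t)}{F_1(t)}=G(t)H(t)\le\frac{s+j}{r}\cdot\frac{r+j}{s}.
\end{equation*}
Hence $\Fb_0(t)\ge r/(n-1)$ or $F_1(t)\ge s/(n-1)$. By \eqref{eq:binom} and \eqref{eq:GM}, one of the errors exceeds $1/4$.

Next, consider a window with $t=u_{a+1}\le t_0$, and put $r=m-a$. Then $L(t)\le1$, $G(t)=1+j/r$, and $H(t)>1+j/a$. With all functions evaluated at $t$,
\begin{equation*}
 1=\Fb_1+F_1=L\Bigl(G\Fb_0+\frac{F_0}H\Bigr)<1+j\Bigl(\frac{\Fb_0}r-\frac{F_0}{n-r}\Bigr).
\end{equation*}
Thus $\Fb_0(t)>r/n$, and the window test has $e_0\ge M_0[x_a>t]>1/4$.

If $t=l_{b-1}\ge t_0$, put $s=b-1$. Then $L(t)\ge1$, $H(t)=1+j/s$, and $G(t)>1+j/(m-s)$, so that
\begin{equation*}
 1=F_0+\Fb_0=\frac1L\Bigl(HF_1+\frac{\Fb_1}G\Bigr)<1+j\Bigl(\frac{F_1}s-\frac{\Fb_1}{n-s}\Bigr).
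\end{equation*}
Thus $F_1(t)>s/n$ and $e_1\ge M_1[x_b\le t]>1/4$. This proves \eqref{eq:central}.

Finally, every later window $(a',b')$ has $u_{a'+1}\le u_{b+1}\le l_{b-1}$. The intervals in \eqref{eq:central} are therefore disjoint.

\section{Proof of Theorem \ref{th:est}}
\label{app:est}

Given an estimator and $\Delta'>\Delta$, the rule $\ind\{\hat\theta>0\}$ tests $\theta=-\Delta'$ against $\theta=\Delta'$ with both errors bounded by \eqref{eq:estrisk}. Since $R_1$ is continuous in total variation, letting $\Delta'\downarrow\Delta$ shows that \eqref{eq:estrisk} is at least $R_1/2$.

As $R_1<1$, the test $\varphi$ is not constant, and $\hat\theta_+$ is finite. The event $\hat\theta_+>\theta+\Delta$ implies that $\varphi$ equals one on the data shifted by $-\theta-\Delta$, which are an attacked sample from $P_0$. Its probability is thus at most $e_0$. In the same way, $\hat\theta_+<\theta-\Delta$ has probability at most $e_1$. By the symmetry of $f$, the two bounds are interchanged for $\hat\theta_-$. The randomized estimator therefore has risk at most $(e_0+e_1)/2=R_1/2$.

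Now let $m\ge2$ and $R_1\le1/4$. We have $t_0=0$. By Theorem~\ref{th:select} and symmetry, it remains to exclude the tests $\ind\{x_1>t\}$ with finite $t\ge u_2$. For these, $G(t)\le(n-1)/(m-1)$. If $F_1(t)\ge1/n$, then $e_1=1-\Fb_1(t)^n>1/4$. Assume therefore that $F_1(t)<1/n$.

If $t<0$, then $L(t)\le1$ and $\Fb_0(t)\ge\Fb_1(t)/G(t)>(m-1)/n$. Hence $e_0>1/4$ by \eqref{eq:binom} and \eqref{eq:GM}. If $t\ge0$, let $h$ be the hazard rate of $f$, which is nondecreasing by log-concavity. Then
\begin{equation*}
 G(t)=\frac{h(t+\Delta)}{h(t-\Delta)}\ge\frac{h(\Delta-t)}{h(t-\Delta)}=\frac{\Fb_1(t)}{F_1(t)}>n-1 ,
\end{equation*}
which contradicts the bound on $G(t)$.

\end{document}
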